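\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Siegel functions and the fields of CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a CM point of $Y_1(N)$, attached to any order in an imaginary quadratic field, and let $g(x)$ be the value at $x$ of the $12N$-th power of a Siegel function. For $N\neq4,6$ we prove that every nonzero power of $g(x)$ generates the residue field of $x$ over $\Q$, with exactly three exceptional Galois orbits, of levels $10$ and $14$. We also settle the levels $4$ and $6$. This extends a theorem of Jung, Koo and Shin on ray class fields modulo $N$. Finally we determine when Schertz's conjecture on norms of Siegel-Ramachandra invariants holds. It has counterexamples for every noncyclic Galois group, even when the modulus is the conductor.
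\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subset\C$ be an imaginary quadratic field of discriminant $d_K$, and write $\OO_K=[\theta,1]$ with $\mathrm{Im}\,\theta>0$. The classical theory of complex multiplication generates the ray class field $K_\ff$ modulo an ideal $\ff$ by two numbers, a $j$-invariant and a value of the Weber function (\cite[Chapter 10]{Lang}). Ramachandra (\cite[Theorem 10]{Ramachandra}) found a single generator, which is a long product of singular values. Schertz (\cite{Schertz1}) conjectured that one value $g_\ff$ of a Siegel function, the Siegel-Ramachandra invariant, is enough, and proved this under conditions on $\ff$.

Jung-Koo-Shin (\cite[Theorem 3.5 and Remark 3.6]{J-K-S}) settled the case $\ff=N\OO_K$, $d_K\leq-7$ by comparing absolute values of conjugates. Other moduli were treated by Koo-Robert-Shin-Yoon (\cite{K-R-S-Y}) and Koo-Yoon (\cite[Theorem 4.6]{K-Y1}), under hypotheses on the small prime factors of $\ff$. Jung-Koo-Shin-Yoon (\cite{J-K-S-Y}) extended the invariants and their limit formula to the modulus $N\OO$ of an arbitrary order $\OO$. For the parallel question about the Weber function we refer to \cite{J-K-S2} and to the work of Morton discussed there.

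A stronger conjecture of Schertz (\cite[Conjecture 6.8.3]{Schertz2}, in the form recorded in \cite[Conjecture 1.1]{K-Y2}) asserts that
\begin{equation}\label{conjecture}
L=K\big(\Nm_{K_\ff/L}(g_\ff)^n\big)\quad\textrm{for all integers}~n\neq0
\end{equation}
whenever $K\subset L\subset K_\ff$. Koo-Yoon (\cite{K-Y2}) proved (\ref{conjecture}) when all prime factors of $\ff$ ramify in $L$ and the reciprocals of certain ramification indices have sum at most $1/2$. On the other hand, as is recalled in \cite{J-K-S2}, Ramachandra (\cite[pp.132--133]{Ramachandra}) had noticed that norms of invariants simpler than his own may fail to be generators.

For $(r_1,r_2)\in\Q^2\setminus\Z^2$ and $\mathrm{Im}\,\tau>0$, the \textit{Siegel function} is
\begin{equation}\label{Siegel}
g_{(r_1,r_2)}(\tau)=-q_\tau^{(r_1^2-r_1+1/6)/2}e^{\pi ir_2(r_1-1)}(1-w)\prod_{k=1}^\infty(1-q_\tau^kw)(1-q_\tau^kw^{-1}),
\end{equation}
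where $q_\tau=e^{2\pi i\tau}$ and $w=e^{2\pi i(r_1\tau+r_2)}$. Let $N\geq2$. A complex point $x$ of $Y_1(N)$ is the isomorphism class of a pair $(\C/\Lambda,z)$ in which $z$ has order $N$ modulo $\Lambda$. Its residue field $\Q(x)$ is the field of moduli of the pair. If $\Lambda=[\omega_1,\omega_2]$ with $\mathrm{Im}(\omega_1/\omega_2)>0$ and $z=r_1\omega_1+r_2\omega_2$, we put
\begin{equation*}
g(x)=g_{(r_1,r_2)}(\omega_1/\omega_2)^{12N}.
\end{equation*}
We call $x$ a \textit{CM point} if one can take $\Lambda\subset K$ for some $K$. Thus every singular value of every Siegel function gives rise to some $g(x)$, and $g_\ff$ is the case $x=(\C/\ff,1)$. To a CM point we attach the order
\begin{equation*}
R=\{\alpha\in K~;~\alpha\Lambda\subset\Lambda,~\alpha\Lambda'\subset\Lambda'\},\quad\textrm{where}~\Lambda'=\Lambda+\Z z.
\end{equation*}
Let $f$ be its conductor and $D=f^2d_K$ its discriminant.

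In this paper we solve the generation problem for all CM points, with $\Q$ in place of $K$ as the ground field. For $N\neq4$ we show that
\begin{equation*}
\Q(g(x)^n)=\Q(x)\quad\textrm{for all integers}~n\neq0,
\end{equation*}
except when $N=6$, $\gcd(f,6)=1$ and $D\neq-24$, or when $(N,D)$ is one of $(6,-32)$, $(10,-4)$, $(10,-15)$, $(14,-7)$. All of these are true exceptions, and for $N=4$ we identify the field that is generated (Theorem \ref{main}). We then give a necessary and sufficient condition for (\ref{conjecture}), and construct counterexamples over every $K$ with any prescribed noncyclic Galois group (Theorems \ref{criterion} and \ref{counter}).

Like Ramachandra, Schertz and Koo-Yoon, we rely on Kronecker's limit formula, and the idea of counting characters is taken from \cite{K-Y2}. We add two ingredients. The first is a nonvanishing result for the local factors attached to an arbitrary coset of a lattice. The second is a lower bound for decomposition groups, which stay large even at the small primes where the inertia groups do not.

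\section{Fields of CM points}

This section collects the formal properties of $g(x)$ and describes $K(x)$ by class field theory. Residue fields of CM points have been studied in detail by Clark and Clark-Saia (\cite{Clark}, \cite{C-S}). We derive the little that we need in idelic form.

\begin{proposition}\label{basic}
Let $x=(\C/\Lambda,z)$ be a point of $Y_1(N)$.
\begin{itemize}
\item[(i)] The value $g(x)$ is well defined, and $g(x^\sigma)=g(x)^\sigma$ for $\sigma\in\mathrm{Aut}(\C)$. In particular $g(x)\in\Q(x)$.
\item[(ii)] If $x$ is a CM point and $N$ is not a prime power, then $g(x)$ is a unit.
\item[(iii)] If $N=p$ is prime, then $\prod_{a=1}^{p-1}g(\C/\Lambda,az)=(\Delta(\Lambda')/\Delta(\Lambda))^p$, where $\Delta$ is the modular discriminant.
\item[(iv)] If $N=4$, then $g(x)=g(x')$ for the point $x'=(\C/(\Lambda+2\Z z),z)$ of $Y_1(2)$.
\end{itemize}
\end{proposition}
\begin{proof}
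By the transformation formulas in \cite[Proposition 1.1]{J-K-S}, $g(x)$ is well defined and $g_{(0,1/N)}^{12N}$ is fixed by the stabilizer of $\pm(0,1/N)$ in $\mathrm{GL}_2(\Z/N\Z)$. The fixed field of this stabilizer is the function field of $Y_1(N)$ over $\Q$, whence (i). For (ii) see \cite[Chapter 2 Theorem 2.2]{K-L}. For the rest write $x=(\C/[\tau,1],1/N)$. The product (\ref{Siegel}) gives
\begin{equation*}
\prod_{a=1}^{p-1}g_{(0,a/p)}(\tau)^{12}=p^{12}\frac{\Delta(p\tau)}{\Delta(\tau)}\quad\textrm{and}\quad g_{(0,1/4)}(\tau)^2=i\,g_{(0,1/2)}(2\tau),
\end{equation*}
which imply (iii) and (iv).
\end{proof}

From now on $x$ is a CM point and $\Lambda\subset K$. The rule $\alpha z\equiv\rho(\alpha)z\pmod\Lambda$ defines a surjective ring homomorphism $\rho:R\to\Z/N\Z$. Let $\nn$ be its kernel, and let $S$ be the set of primes of $\OO_K$ which contain $\nn$. We write $\Nm$ for the norm and a bar for complex conjugation.

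For a prime $p$ let $N_p$ be the $p$-part of $N$. On modules, a subscript $p$ denotes the tensor product with $\Z_p$, and $\OO_p=\OO_K\otimes\Z_p$. The orders of $K_p$ form the chain $A_k=\Z_p+p^k\OO_p$ ($k\geq0$), and
\begin{equation}\label{index}
[\OO_p^*:A_k^*]=p^{k-1}(p-\varepsilon)\quad\textrm{for}~k\geq1,\quad\textrm{where}~\varepsilon=\Big(\frac{d_K}{p}\Big).
\end{equation}
Every lattice in $K_p$ is principal over its ring of multipliers (cf.\ \cite[Proposition 7.4]{Cox}).

Let $p\mid N$. If $p$ splits in $K$ and $p\nmid f$, then $S$ contains just one prime above $p$. In all other cases $R_p$ is a local ring and $S$ contains every prime above $p$. If $R_p$ is local and $p\nmid f$, then $p$ is ramified and $N_p=p$, because $R_p/\nn_p$ is a cyclic group.

We say that $p\mid N$ is of the \textit{first kind} if $R_p$ is the ring of multipliers of $\Lambda'_p$, and of the \textit{second kind} otherwise. In the latter case $p\mid f$, and $R_p$ is the ring of multipliers of $\Lambda_p$. For every $p$ put $C_p=z+\Lambda_p$, and let $C=\prod_pC_p$.

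\begin{lemma}\label{shape}
For each prime $p$ there is $a\in K_p^*$ with the following property.
\begin{itemize}
\item[(i)] If $p\nmid N$, then $C_p=aR_p$.
\item[(ii)] If $p$ is of the first kind, then $C_p=a(1+\nn_p)$.
\item[(iii)] If $p$ is of the second kind, then the duals of $\Lambda_p$ and $\Lambda_p'$ for the trace form are $aR_p$ and $a\nn_p$. Moreover $pN_p$ divides $\Nm(\beta)$ for all $\beta\in\nn_p\cap K_p^*$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear. In (ii) write $\Lambda'_p=aR_p$. The annihilator of $\Lambda_p'/\Lambda_p$ is $\nn_p$, so $\Lambda_p=a\nn_p$. After multiplying $a$ by an element of $\Z_p^*$ we have $a\equiv z\pmod{\Lambda_p}$.

Duality preserves rings of multipliers and reverses inclusions, so the same argument gives the first assertion of (iii). It follows that the ring of multipliers $A$ of $\nn_p$ is strictly larger than $R_p$. The chain $\beta A\subset\nn_p\subset R_p\subsetneq A$ shows that $pN_p$ divides $[A:\beta A]$, which is the $p$-part of $\Nm(\beta)$.
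\end{proof}

Let $\A^*$ be the group of finite ideles of $K$, let $\widehat R=\prod_pR_p$, and put
\begin{equation*}
U=\prod_pU_p=\{u\in\widehat R^*~;~\rho(u)=1\},\qquad G=\A^*/K^*U.
\end{equation*}

\begin{proposition}\label{field}
\begin{itemize}
\item[(i)] The Artin map identifies $G$ with $\Gal(K(x)/K)$, and there is an exact sequence
\begin{equation}\label{exact}
1\longrightarrow(\Z/N\Z)^*/\rho(R^*)\longrightarrow G\longrightarrow\Pic(R)\longrightarrow1.
\end{equation}
\item[(ii)] Two CM points of $Y_1(N)$ are conjugate over $K$ if and only if they have the same $R$, the same $\nn$ and the same primes of the first kind.
\item[(iii)] We have $K\subset\Q(x)$ if and only if $\nn\neq\overline\nn$.
\end{itemize}
\end{proposition}
\begin{proof}
The point $x$ determines, and is determined by, the set $C$ up to a factor in $K^*$. If $\sigma\in\mathrm{Aut}(\C/K)$ induces the Artin symbol of $s\in\A^*$, then $x^\sigma$ corresponds to $s^{-1}C$ (\cite[Theorem 5.4]{Shimura}). The stabilizer of $C$ is $U$ and $\Pic(R)=\A^*/K^*\widehat R^*$, so (i) follows.

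The data in (ii) do not change when $C$ is multiplied by an idele. Conversely they determine each $C_p$ up to $K_p^*$, by Lemma \ref{shape} and because $\Z_p^*$ is transitive on the generators of $\Lambda'_p/\Lambda_p$. Finally, $K\not\subset\Q(x)$ means that $\overline x$ is conjugate to $x$ over $K$, so (iii) follows from (ii).
\end{proof}

For a prime $\pp$ of $K$ let $G_\pp\subset G$ be its decomposition group, that is, the image of the multiplicative group of the completion at $\pp$. Put $d_\pp=|G_\pp|$.

Let $T$ be the set of primes $p$ of the second kind with $p^2\mid N$. For $p\in T$ let $\delta_p\in G$ be the image of $1+N/p$ under (\ref{exact}). It is the class of an element of $1+(N_p/p)\Z_p\subset K_p^*$. Since $p\mid f$ we have $R^*=\{\pm1\}$, so $\delta_p$ has order $p$ unless $N=4$.

\section{Kronecker's limit formula}

For a character $\chi$ of $G$ we shall give conditions under which
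\begin{equation*}
\Theta(x,\chi)=\sum_{\sigma\in G}\chi(\sigma)\log|g(x)^\sigma|
\end{equation*}
is nonzero. Let $L(t,\chi)=\prod_pL_p(t,\chi)$ be the primitive Hecke $L$-function, with its Euler factors grouped according to rational primes. Normalize the Haar measure of $K_p^*$ by $\mathrm{vol}(\OO_p^*)=1$, and let $\|\cdot\|$ be the module. For a compact open set $X\subset K_p$ the function
\begin{equation*}
L_p(t,\chi)^{-1}\int_{X\cap K_p^*}\chi(s)\|s\|^t\,d^*s
\end{equation*}
extends to an entire function of $t$ (\cite{Tate}). We denote its value at $t=0$ by $Z(X,\chi)$. This is additive in $X$, and $Z(aX,\chi)=\chi(a)Z(X,\chi)$.

\begin{proposition}\label{limit}
If $\chi\neq1$, then $L'(0,\chi)\neq0$ and
\begin{equation*}
\Theta(x,\chi)=-\frac{6N\,|K^*\cap U|}{\mathrm{vol}(U)}\,L'(0,\chi)\prod_pZ(C_p,\chi).
\end{equation*}
Almost all factors of the product are equal to $1$.
\end{proposition}
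\begin{proof}
Kronecker's second limit formula (\cite[Chapter 20]{Lang}), moved to $t=0$ by the functional equation as in \cite{Stark}, says that the continuation of $\sum_{\alpha\in z+\Lambda}|\alpha|^{-2t}$ equals $-(t/6N)\log|g(x)|+O(t^2)$. Splitting $\A^*$ into cosets of $U$, we get for $\mathrm{Re}\,t>1$
\begin{equation*}
\int_{C\cap\A^*}\chi(s)\|s\|^t\,d^*s=\frac{\mathrm{vol}(U)}{|K^*\cap U|}\sum_s\chi(s)\|s\|^t\sum_{\alpha\in K\cap s^{-1}C}|\alpha|^{-2t},
\end{equation*}
where $s$ runs over representatives of $G$. The left side is the product of the local integrals. The function $L(t,\chi)$ has a simple zero at $t=0$, by its functional equation and $L(1,\overline\chi)\neq0$. Now compare derivatives at $t=0$.
\end{proof}

Fix $p$, and put $E_0=L_p(0,\chi)^{-1}$ and $E_1=L_p(1,\overline\chi)^{-1}$. Then $E_1\neq0$, while $E_0\neq0$ if and only if $\chi$ is nontrivial on $G_\pp$ for all $\pp\mid p$. Let $\omega$ be the value of $\chi$ at $p\in K_p^*$. The next computation is a twisted form of the known one for zeta functions of quadratic orders (cf.\ \cite{Kaneko}).

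\begin{lemma}\label{orders}
Put $P_k=Z(A_k,\chi)$, and suppose that $\chi$ is trivial on $A_k^*$. Then $P_k\neq0$. If $k\geq1$, then $P_k=P_{k-1}$ implies $E_0=0$, and the converse holds when $\omega=1$.
\end{lemma}
\begin{proof}
Let $j$ be the least index such that $\chi$ is trivial on $A_j^*$. Then $P_i=0$ for $i<j$. Put $v_k=p^{-k}(1-\varepsilon/p)^{-1}$. For $k\geq\max(j,1)$, the decomposition $A_k=A_k^*\sqcup pA_{k-1}$ and (\ref{index}) give
\begin{equation}\label{recursion}
P_k=v_kE_0+\omega P_{k-1}.
\end{equation}
We claim that
\begin{equation}\label{closed}
(1-p\omega)P_k=v_k\big(E_0-(p\omega)^{k-j+1}E_1\big)\quad\textrm{for}~k\geq j.
\end{equation}
If $j\geq1$, then $\chi$ is ramified at every prime above $p$, because it is trivial on $\Z_p^*$. So $E_0=E_1=1$ and $P_j=v_j$. If $j=0$, then $P_0=1$, and $E_0-p\omega E_1=(1-\varepsilon/p)(1-p\omega)$ for each of the three values of $\varepsilon$. This proves (\ref{closed}) for $k=j$, and (\ref{recursion}) gives the induction step.

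For $|u|=1$ and $q>1$ we have $|1-\overline u/q|^2=(1-1/q)^2+|1-u|^2/q$. Applied to each Euler factor, this yields $|E_0|\leq p|E_1|$. Hence $P_k\neq0$ for $k>j$ by (\ref{closed}), and we have already seen that $P_j\neq0$.

Suppose that $P_k=P_{k-1}$. Then $m=k-j\geq1$, and (\ref{closed}) becomes
\begin{equation*}
(p-1)E_0=p^{m+1}\omega^m(1-\omega)E_1.
\end{equation*}
Thus $|1-\omega|<1$. The same equation holds for all Galois conjugates of $\chi$, so every conjugate of the algebraic integer $1-\omega$ has absolute value less than $1$. Therefore $\omega=1$ and $E_0=0$. The converse for $\omega=1$ is clear from (\ref{recursion}).
\end{proof}

\begin{proposition}\label{local}
Let $\chi$ be a character of $G$.
\begin{itemize}
\item[(i)] If $p\nmid N$, then $Z(C_p,\chi)\neq0$.
\item[(ii)] Let $p\mid N$ and $p\notin T$. If $\chi$ is nontrivial on $G_\pp$ for every $\pp\in S$ above $p$, then $Z(C_p,\chi)\neq0$. The converse holds if $p$ is of the first kind or if $N\mid6$.
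\item[(iii)] If $p\in T$ and $\chi(\delta_p)\neq1$, then $Z(C_p,\chi)\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from Lemmas \ref{shape}(i) and \ref{orders}.

Let $p$ be of the first kind, so that $C_p=a(1+\nn_p)$. If $R_p$ is local, then $1+\nn_p=U_p$ and $Z(C_p,\chi)=\chi(a)\mathrm{vol}(U_p)E_0$. Otherwise $1+\nn_p=(1+N_p\Z_p)\times\Z_p$, where the first factor belongs to $\pp\in S$, and $\chi$ is unramified at $\overline\pp$. Then
\begin{equation}\label{split}
Z(1+\nn_p,\chi)=L_\pp(0,\chi)^{-1}/\varphi(N_p),
\end{equation}
where $L_\pp$ is the Euler factor at $\pp$. This proves (ii) and its converse for the first kind.

Let $p$ be of the second kind. Suppose first that $\chi|_{\Z_p^*}$ has conductor exactly $N_p$, as it does in (iii). Take $a$ as in Lemma \ref{shape}(iii). The Fourier transform $\phi$ of the characteristic function of $C_p$, formed with the trace pairing, is supported on $aR_p$. There it is given by $\phi(ar)=c\,\zeta^{\rho(r)}$, with $c\neq0$ and $\zeta$ a primitive $N_p$-th root of unity.

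Consider the integral $\int_{K_p^*}\phi(s)\overline\chi(s)\|s\|\,d^*s$. The ring $R_p$ is local, so its nonunits $r$ satisfy $p\mid\rho(r)$. Averaging over $\Z_p^*$ shows that they contribute nothing. The units contribute a nonzero multiple of the Gauss sum of a primitive character of $R_p^*/U_p\cong(\Z/N_p\Z)^*$. So the integral is nonzero. By Tate's local functional equation (\cite{Tate}), $Z(C_p,\chi)$ is the product of this integral, $E_1$ and a nonzero constant. Hence $Z(C_p,\chi)\neq0$.

It remains to treat (ii) when $p$ is of the second kind, $N_p=p$, and $\chi$ is trivial on $\Z_p^*$. Then $\chi$ is trivial on $R_p^*=\Z_p^*U_p$. Write $R_p=A_k$ and $\Lambda_p=bA_k$. The lattice $\Lambda_p'$ is an $A_{k-1}$-module containing $\Lambda_p$ with index $p$, so it is $bA_{k-1}$. The $p-1$ multiples of $C_p$ by elements of $\Z_p^*$ partition $\Lambda'_p\setminus\Lambda_p$. Hence
\begin{equation*}
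(p-1)Z(C_p,\chi)=\chi(b)(P_{k-1}-P_k),
\end{equation*}
and Lemma \ref{orders} applies. If $N\mid6$, then $G=\Pic(R)$ and $\chi$ is trivial on all ideles of $\Q$. So we are in this last case with $\omega=1$, and the converse follows as well.
\end{proof}

\section{Decomposition groups}

Our aim here is to bound the numbers $d_\pp$ from below. Fix $\pp\in S$ above $p$, let $q=\Nm(\pp)$, and write $d_\pp=em$, where $e$ is the order of the inertia group. Let $G'=\A^*/K^*\OO_\pp^*U$ be the quotient of $G$ by the inertia group.

Let $R'$ be the order whose conductor is the prime-to-$p$ part of $f$. Define an ideal $\nn'$ of $R'$ locally: it agrees with $\nn$ away from $p$, it is the unit ideal at $\pp$, and it is $\nn\OO_{\overline\pp}$ at $\overline\pp$ if $p$ splits. Then
\begin{equation*}
\OO_\pp^*U=\{u\in\widehat{R'}{}^*~;~u\equiv1\bmod\nn'\}\quad\textrm{and}\quad R'/\nn'\cong\Z/M\Z.
\end{equation*}
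Here $M$ is $N/N_p$ times a power of $p$, and $p\mid M$ exactly when $S$ contains two primes above $p$. As in (\ref{exact}),
\begin{equation}\label{Gprime}
|G'|=|\Pic(R')|\cdot[(\Z/M\Z)^*:\textrm{image of}~R'^*].
\end{equation}
The norm of any element of $\nn'$ is divisible both by $M$ and by $Q=\prod_{\qq\in S\setminus\{\pp\}}\Nm(\qq)$.

A uniformizer at $\pp$ has order $m$ in $G'$. Hence there is $\alpha\in R'$ with
\begin{equation}\label{alpha}
\alpha\OO_K=\pp^m,\qquad\alpha-1\in\nn',\qquad0<\Nm(\alpha-1)\leq(q^{m/2}+1)^2.
\end{equation}
Let $\mu=\{\zeta\in R'^*~;~\zeta-1\in\nn'\}$ and $\iota=[\OO_\pp^*U:U]$. The inertia group is $\OO_\pp^*U/\mu U$, and the elements of $U$ are congruent to $1$ modulo $\pp$. Therefore
\begin{equation}\label{inertia}
q-1~\textrm{divides}~\iota,\qquad\iota~\textrm{divides}~e|\mu|,\qquad\iota=\varphi(N_p)[\OO_p^*:R_p^*]~\textrm{if}~p\nmid M.
\end{equation}

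\begin{lemma}\label{small}
Suppose that $d_\pp\leq2$ and $G_\pp\neq G$. Then $d_\pp=2$, and one of the following holds:
\begin{itemize}
\item[(A)] $N\mid6$, $p$ is ramified in $K$, and $p\nmid f$;
\item[(B)] $5\mid N$, and $G$ is cyclic of order $4$.
\end{itemize}
In particular, if $G\neq1$, then $G_\pp\neq1$ for all $\pp\in S$.
\end{lemma}
\begin{proof}
The hypothesis $G_\pp\neq G$ means that $|G'|>m$.

\textit{Case 1 : $(q,m)=(2,1)$, $(3,1)$ or $(2,2)$.} Assume first that $\alpha\notin\Z$. Running through the possible traces of $\alpha$, we obtain the table
\begin{equation*}
\begin{array}{c|ccc|cccc|ccc}
\Nm(\alpha)&2&2&2&3&3&3&3&4&4&4\\
\mathrm{disc}\,\Z[\alpha]&-8&-7&-4&-12&-11&-8&-3&-16&-15&-7\\
\Nm(\alpha-1)&3&2,4&1,5&4&3,5&2,6&1,7&5&4,6&2,8
\end{array}
\end{equation*}
Norm $4$ with trace $\pm2$ is absent because $\Q(\sqrt{-3})$ has no prime of norm $2$. We have $R'\supset\Z[\alpha]$ and $M\mid\Nm(\alpha-1)$. In the column of $-16$ we have $R'=\Z[i]$, since $R'$ has odd conductor. All orders in the table have class number $1$, except for class number $2$ at $-15$.

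So (\ref{Gprime}) gives $|G'|\leq m$, except when $d_K=-11$, $q=3$, $m=1$ and $M=5$. In that case $|G'|=2$ and $\mu=1$, so $e=2$ and $|G|=4$. As $15\mid N$ and $(\Z/15\Z)^*/\{\pm1\}$ is cyclic of order $4$, (\ref{exact}) yields (B).

Assume next that $\alpha\in\Z$. Then $\alpha=\pm2$, the prime $p=2$ is ramified, $m=2$, $e=1$ and $M\mid3$. Since $|G'|>2$ we have $R'\neq\Z[i]$, so $\mu\subset\{\pm1\}$. Now $e=1$ gives $\OO_2^*\subset\mu U\subset\widehat R^*$, and $f$ is odd by (\ref{index}). Hence $N=2M$, and (A) holds.

\textit{Case 2 : $(q,m)=(3,2)$ or $q\geq4$.} Here $e<q-1$, so $\mu\neq1$ by (\ref{inertia}). If $|\mu|>2$, then $R'$ has discriminant $-3$ or $-4$ and $M\leq3$. This gives $G'=1$, which is excluded. Thus $\mu=\{\pm1\}$ and $M\mid2$. By (\ref{inertia}), $(q,e,m)$ is $(3,1,2)$ or $(5,2,1)$, and $\iota=q-1$. The last formula in (\ref{inertia}) then gives $N_p=p$ and $p\nmid f$. So $N\mid2p$, $R'=R$ and $G'=\Pic(R)$.

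Let $q=3$. If $\alpha\notin\Z$, then $\Z[\alpha]$ has discriminant $-36$, $-35$, $-32$, $-27$, $-20$ or $-11$. Its class number is at most $2$, contrary to $|G'|>2$. So $\alpha=\pm3$, and (A) holds.

Let $q=5$. Then $\Z[\alpha]$ has discriminant $-20$, $-19$, $-16$, $-11$ or $-4$, and $|G'|>1$ forces $R=\Z[\sqrt{-5}]$. Thus $G$ is the ray class group modulo $\sqrt{-5}$, which has order $4$. The square of the prime above $2$ is $2\OO_K$, and $2\not\equiv\pm1\pmod5$. So (B) holds.
\end{proof}

\begin{lemma}\label{large}
Suppose that $G$ is not cyclic and $N\nmid6$, and let $r=|S|$. Then $d_\pp\geq\max(r,3)$ for all $\pp\in S$. If $r\geq3$, then $d_\pp>r$ for some $\pp\in S$ of odd norm. In particular $\sum_{\pp\in S}1/d_\pp<1$.
\end{lemma}
\begin{proof}
Lemma \ref{small} gives $d_\pp\geq3$, which settles $r\leq2$.

Let $r=3$. Take $\pp\in S$ of odd norm, and suppose that $d_\pp=3$. Then $|\mu|$ is even by (\ref{inertia}), so $M\mid2$ and the other two primes of $S$ lie above $2$. Hence $2$ splits in $K$, $f$ is even, $\mu=\{\pm1\}$ and $N=2N_p$. As $N\neq6$ we have $\iota>2$, so $e=3$, $m=1$ and $q\in\{3,7\}$. By (\ref{alpha}), $|\mathrm{disc}\,R'|\leq4q\leq28$. Since $R'$ has even conductor and $2$ splits, its discriminant is $-28$. Then $G'=1$ and $|G|=3$, a contradiction.

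Let $r\geq4$. In increasing order the norms of the primes in $S$ are at least $2,2,3,3$, and the later ones are at least $5$. So $Q\geq12$. A root of unity $\zeta\in K$ has $\Nm(\zeta-1)\leq4$, so $\mu=1$. Thus
\begin{equation*}
d_\pp\geq(q-1)m\quad\textrm{and}\quad Q\leq(q^{m/2}+1)^2.
\end{equation*}

Suppose that $r\geq5$ and $d_\pp\leq r$. If $q=2$, we get $90\cdot5^{r-5}\leq(2^{r/2}+1)^2<45\cdot2^{r-5}$. If $q\geq3$, then $q^m\leq3^{(q-1)m/2}\leq3^{r/2}$, and we get $36\cdot5^{r-5}\leq(3^{r/4}+1)^2<25\cdot3^{(r-5)/2}$. Both are impossible.

Finally let $r=4$. If $q=2$, then $Q\geq18>(2^{3/2}+1)^2$, so $m\geq4$. If $3\leq q\leq5$, then $Q\geq12>(\sqrt5+1)^2$, so $m\geq2$. Hence $d_\pp\geq4$ always, and $d_\pp>4$ when $q\geq4$. If no prime of odd norm had $d_\pp>4$, the four norms would be $2,2,3,3$, with $m=2$ for $q=3$. For that prime, $12$ would divide $\Nm(\alpha-1)=10-\Tr(\alpha)$, so $\Tr(\alpha)=-2$ and $K=\Q(\sqrt{-2})$. But $2$ does not split in this field.
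\end{proof}

\begin{lemma}\label{half}
Suppose that $T\neq\emptyset$, and let $S^\circ$ be the set of primes in $S$ which lie above no prime of $T$. Then $\sum_{\pp\in S^\circ}1/d_\pp<1/2$.
\end{lemma}
\begin{proof}
Let $\ell\in T$, $k=|S^\circ|$ and $\pp\in S^\circ$. Put $Q^\circ=\ell^3\prod_{\qq\in S^\circ\setminus\{\pp\}}\Nm(\qq)$. By Lemma \ref{shape}(iii), $Q^\circ$ divides the norm of every element of $\nn'$. So $\mu=1$, $d_\pp\geq(q-1)m$ and $Q^\circ\leq(q^{m/2}+1)^2$. It suffices to rule out $d_\pp\leq2k$, so assume this inequality.

If $q\geq3$, then $Q^\circ\leq(3^{k/2}+1)^2<8\cdot3^{k-1}$. But $Q^\circ\geq8\cdot3^{k-1}$ if $\ell=2$, and $Q^\circ\geq27(2/3)^23^{k-1}$ if $\ell\geq3$.

If $q=2$, then $\ell\geq3$ and $Q^\circ\leq(2^k+1)^2\leq9\cdot4^{k-1}$. But $Q^\circ\geq(27/2)4^{k-1}$ if $\ell=3$, and $Q^\circ\geq(125/2)(3/4)^24^{k-1}$ if $\ell\geq5$. Each case is contradictory.
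\end{proof}

\section{Primitive generators}

We now prove the main theorem, first over $K$ and then over $\Q$. The following lemma sharpens the count used in \cite{K-Y2}.

\begin{lemma}\label{count}
Let $H$ be a cyclic subgroup of a finite abelian group $\Gamma$, and let $H_1,\ldots,H_k$ be subgroups with $\sum_i1/|H_i|<1$. Then some character of $\Gamma$ is injective on $H$ and nontrivial on every $H_i$.
\end{lemma}
\begin{proof}
An injective character of $H$ has $[\Gamma:H]$ extensions to $\Gamma$. The number of them which are trivial on $H_i$ is $0$ if $H\cap H_i\neq1$, and $[\Gamma:H]/|H_i|$ otherwise.
\end{proof}

Call a character $\chi\neq1$ of $G$ \textit{good} if $\Theta(x,\chi)\neq0$, and put
\begin{equation*}
\Sigma=\{\sigma\in G~;~|g(x)^{\sigma\sigma'}|=|g(x)^{\sigma'}|~\textrm{for all}~\sigma'\in G\}.
\end{equation*}
By Fourier inversion, $\Sigma$ is the common kernel of the good characters. Every element of $G$ which fixes a nonzero power of $g(x)$ lies in $\Sigma$. Conversely, if $g(x)$ is a unit and $\sigma\in\Sigma$, then $g(x)^\sigma/g(x)$ is a root of unity by Kronecker's theorem.

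\begin{proposition}\label{overK}
Let $N\neq4$. Then $\Sigma=1$, and hence $K(g(x)^n)=K(x)$ for all $n\neq0$, unless
\begin{equation}\label{six}
N=6,\quad\gcd(f,6)=1,\quad6\mid d_K\quad\textrm{and}\quad D\neq-24.
\end{equation}
In the case \textup{(\ref{six})} we have $[K(x):K(g(x)^n)]\leq2$ for all $n\neq0$, with equality for some $n$.
\end{proposition}
\begin{proof}
Given $\sigma\neq1$ in $G$, we look for a good character with $\chi(\sigma)\neq1$. Goodness is checked by Propositions \ref{limit} and \ref{local}.

If $T\neq\emptyset$, the elements $\delta_p$ ($p\in T$) have distinct prime orders and generate a cyclic group $H$. By Lemma \ref{half} we may apply Lemma \ref{count} to $H$ and the subgroups $\langle\sigma\rangle$ and $G_\pp$ ($\pp\in S^\circ$). This gives the required character.

Let $T=\emptyset$. No $G_\pp$ with $\pp\in S$ is trivial, by Lemma \ref{small}. So if $G$ is cyclic, any injective character will do. If $G$ is not cyclic and $N\nmid6$, we use Lemmas \ref{large} and \ref{count} with $H=\langle\sigma\rangle$.

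Let $N\mid6$. The image of $\Q_p^*$ in $G=\Pic(R)$ is trivial. Hence $G_\pp$ depends only on $p$, and we denote it by $G_p$. Lemma \ref{count} with $H=\langle\sigma\rangle$ applies to the distinct groups among the $G_p$ ($p\mid N$), unless $N=6$ and $G_2$, $G_3$ are different groups of order $2$. In that event Lemma \ref{small} gives $\gcd(f,6)=1$ and $6\mid d_K$. Also $D\neq-24$, since $|G|\geq4$. So (\ref{six}) holds.

Conversely assume (\ref{six}). For $p=2,3$ the group $G_p$ is generated by the class $\sigma_p$ of the prime of $R$ above $p$, and $\sigma_p^2=1$. We have $R=\Z[\sqrt{D/4}]$ with $|D/4|>6$, so $R$ has no element of norm $2$, $3$ or $6$. Thus $\sigma_2$, $\sigma_3$ and $\sigma_2\sigma_3$ are nontrivial. The good characters are exactly those with $\chi(\sigma_2)=\chi(\sigma_3)=-1$, and therefore $\Sigma=\{1,\sigma_2\sigma_3\}$. Since $g(x)$ is a unit, the last assertion follows.
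\end{proof}

\begin{proposition}\label{descent}
Let $N\neq4$ and $\nn\neq\overline\nn$. There is an integer $n\neq0$ with $K\not\subset\Q(g(x)^n)$ if and only if either $N=6$ and $\gcd(f,6)=1$, or
\begin{equation}\label{sporadic}
(N,D)\in\{(6,-32),~(10,-4),~(10,-15),~(14,-7)\}.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{basic}(i), such an $n$ exists if and only if
\begin{equation}\label{real}
g(\overline x)^n~\textrm{is conjugate to}~g(x)^n~\textrm{over}~K~\textrm{for some}~n\neq0.
\end{equation}
Let $B\neq\emptyset$ be the set of primes $p\mid N$ with $\nn_p\neq\overline\nn_p$. It contains every $p\mid N$ for which $R_p$ is not local. If $p\in B$ and $R_p$ is local, then $\nn_p$ is not the maximal ideal, so $p^2\mid N$ and $p\mid f$. In particular (\ref{six}) does not hold.

\textit{Step 1 : prime level.} Let $N=p$ be prime. Then $p$ splits, $p\nmid f$, and $\nn$ is an invertible ideal with $\Lambda'=\nn^{-1}\Lambda$. Write $\nn^h=\beta R$ with $h\geq1$. Multiply the identities of Proposition \ref{basic}(iii) for the pairs of lattices $\nn^{-j}\Lambda\subset\nn^{-j-1}\Lambda$, $0\leq j<h$. All points that occur are conjugate to $x$ over $K$, so $\beta^{12p}$ is a product of conjugates of $g(x)$ over $K$.

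Taking norms, we see that $\Nm_{K(x)/K}(g(x))$ generates a positive power of the split prime $\nn\OO_K$. So none of its nonzero powers is rational. But (\ref{real}) would make the minimal polynomial of $g(x)^n$ over $K$ rational. Hence (\ref{real}) fails.

\textit{Step 2 : reduction to two families.} Let $N$ be composite, and assume (\ref{real}). Then $K(x)=K(\overline x)$ by Proposition \ref{overK}. So $K^*U=K^*\overline U$, and $U\subset R^*\overline U$. With $\overline\rho(r)=\rho(\overline r)$, this gives $\overline\rho(U_p)\subset\rho(R^*)$ for all $p$.

Let $p\in B$. If $R_p$ were local, then $R^*=\{\pm1\}$ and $\overline\rho(U_p)=1+\overline\rho(\nn_p)$ would contain $1+N/p$. This forces $N=4$. So $p$ splits and $p\nmid f$, and $\overline\rho(U_p)$ consists of all units congruent to $1$ modulo $N/N_p$.

Suppose that $N_p>2$. Then $\overline\rho(U_p)$ has even order $\varphi(N_p)$, so it contains the only involution $-1$ of the cyclic group $\rho(R^*)$. Hence $N/N_p\leq2$, and $\varphi(N_p)$ divides $|R^*|$. If $|R^*|=2$, this leaves $N=6$. If $D=-4$, it leaves $N=10$. If $D=-3$, it leaves $N=14$, which is impossible because $R$ has no ideal of index $2$.

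For $(N,D)=(10,-4)$ we have $G=1$. Then $g(x)$ is a unit of $K$, hence a root of unity, and (\ref{real}) does hold. It remains to decide (\ref{real}) in the two families
\begin{itemize}
\item[(I)] $N=6$;
\item[(II)] $N=2N'$ with $N'\geq5$ odd, and $B=\{2\}$.
\end{itemize}

\textit{Step 3 : a criterion.} In both families $K(x)=K(\overline x)$ and $g(x)$ is a unit. Each $p\in B$ splits in $K$, satisfies $N_p=p$, and is unramified in $K(x)$. Let $\pp\in S$ be the prime above it, and let $[\pp],[\overline\pp]\in G$ be the classes of uniformizers.

After replacing $x$ by a conjugate we may assume that $C_p=1+\nn_p$ for $p\in B$. Changing these $C_p$ to $1+\overline\nn_p$ gives a point $x^*$ which is conjugate to $\overline x$ over $K$, by Proposition \ref{field}(ii). By Kronecker's theorem and Fourier inversion, (\ref{real}) holds if and only if there is $\sigma\in G$ with $\Theta(x,\chi)=\chi(\sigma)\Theta(x^*,\chi)$ for all $\chi$. Both sides vanish for $\chi=1$. By Proposition \ref{limit} and (\ref{split}), the condition on $\sigma$ is that
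\begin{equation}\label{test}
\prod_{p\in B}(1-\chi([\pp]))=\chi(\sigma)\prod_{p\in B}(1-\chi([\overline\pp]))
\end{equation}
for every $\chi$ which satisfies $Z(C_\ell,\chi)\neq0$ for all primes $\ell\notin B$.

\textit{Step 4 : the family} (I). Here $[\overline\pp]=[\pp]^{-1}$, and $1-u=-u(1-u^{-1})$. By Proposition \ref{local}, (\ref{test}) is therefore solvable if and only if there is $\sigma'\in G$ such that $\chi(\sigma')=(-1)^{|B|}$ for all $\chi$ nontrivial on both $G_2$ and $G_3$. If $|B|=2$, then $\gcd(f,6)=1$ and $\sigma'=1$ works.

Let $B=\{p\}$. We claim that $\sigma'$ exists if and only if $G_2$ or $G_3$ has order at most $2$. A generator of such a group is a solution. Conversely, a solution satisfies $\sigma'^2\in\Sigma=1$. Each character trivial on $\sigma'$ is trivial on $G_2$ or on $G_3$. As a group is not the union of two proper subgroups, $G_2$ or $G_3$ lies in $\langle\sigma'\rangle$. This proves the claim.

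If $\gcd(f,6)=1$, the prime $6/p$ is ramified and its group has order at most $2$, so (\ref{real}) holds. Otherwise $6/p$ divides $f$, and Lemma \ref{small} shows that (\ref{real}) is equivalent to $|\Pic(R)|\leq2$. This inequality makes $(\pp\cap R)^2$ principal, with an irrational generator of norm $p^2$, so that $|D|\leq4p^2$. For $p=2$ this contradicts $3\mid f$. For $p=3$ the conditions that $f$ is even and $3$ splits leave only $D=-32$, which does have class number $2$.

\textit{Step 5 : the family} (II). Put $\sigma_+=[\pp][\overline\pp]$ and $\sigma_-=[\pp][\overline\pp]^{-1}$. We have $\sigma_-=1$ if and only if $\pp^2$ has a generator $\gamma\in R$ with $\rho(\gamma)\equiv2\pmod{N'}$. Such a $\gamma$ has norm $4$ and odd trace, and $N'$ divides $\Nm(\gamma-2)=8-2\Tr(\gamma)\in\{2,6,10,14\}$. Hence $(N,D)$ is $(10,-15)$ or $(14,-7)$. In these two cases $\gamma=(-1\pm\sqrt{-15})/2$ and $\gamma=(-3\pm\sqrt{-7})/2$, with suitable signs, have the required properties. Then (\ref{test}) holds with $\sigma=1$.

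Now let $\sigma_-\neq1$. It suffices to find $\chi$ with $\chi(\sigma_+)\neq1$, $\chi(\sigma_-)\neq1$ and $Z(C_\ell,\chi)\neq0$ for all odd $\ell$, for then the two sides of (\ref{test}) have different absolute values. By (\ref{exact}), the order $o$ of $\sigma_+$ is the least positive integer with $2^o\equiv\pm1\pmod{N'}$. So $o\geq2$. Let $S_1$ be the set of primes in $S$ of odd norm which lie above no prime of $T$.

Suppose that $T=\emptyset$. If $G$ is cyclic, an injective character will do. Otherwise let $k=|S_1|\geq1$. Replacing $C_2$ by $1+2\OO_2$ gives a CM point of level $N$ with the same group $U$, whose set $S$ is $S_1\cup\{\pp,\overline\pp\}$. Lemma \ref{large} for this point yields $\sum_{\qq\in S_1}1/d_\qq<k/(k+2)$. If $N'$ has $j$ distinct prime factors, then $j\geq k/2$ and $N'\geq\max(5,3^j)>2^j+1$. Hence $o\geq j+1\geq(k+2)/2$. So Lemma \ref{count} applies to $H=\langle\sigma_-\rangle$ and the subgroups $\langle\sigma_+\rangle$ and $G_\qq$ ($\qq\in S_1$).

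Suppose that $T\neq\emptyset$. The $\delta_\ell$ ($\ell\in T$) generate a cyclic group $H_0$ of odd order, and $\sum_{\qq\in S_1}1/d_\qq<1/2$ by Lemma \ref{half}. If $\sigma_-$ has even order, we let $H$ be generated by $H_0$ and the involution in $\langle\sigma_-\rangle$, and use the same subgroups as before.

If $\sigma_-$ has odd order, we take $H=H_0$ and add $\langle\sigma_-\rangle$ to the list of subgroups. It contributes at most $1/3$ to the sum. Now $N'$ is not squarefree, and $9$ is the only number $2^j\pm1$ with $1\leq j\leq5$ that is not squarefree. So either $o\geq6$, or $N'=9$, $o=3$ and $S_1=\emptyset$. In both cases the sum is less than $1$, and Lemma \ref{count} applies.
\end{proof}

\begin{theorem}\label{main}
Let $N\geq2$, and let $x$ be any CM point of $Y_1(N)$. Let $f$ and $D$ be the conductor and the discriminant of its order $R$.
\begin{itemize}
\item[(i)] If $N\neq4$, then
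\begin{equation*}
\Q(g(x)^n)=\Q(x)\quad\textrm{for every nonzero integer}~n,
\end{equation*}
except in the following cases:
\begin{itemize}
\item[(a)] $N=6$, $\gcd(f,6)=1$ and $D\neq-24$;
\item[(b)] $(N,D)=(6,-32)$, $(10,-4)$, $(10,-15)$ or $(14,-7)$.
\end{itemize}
\item[(ii)] In the cases \textup{(a)} and \textup{(b)}, the degree $[\Q(x):\Q(g(x)^n)]$ is at most $2$ for all $n\neq0$, and equals $2$ for some $n$.
\item[(iii)] If $N=4$ and $x=(E,P)$, then $\Q(g(x)^n)=\Q(x')$ for every $n\neq0$, where $x'$ is the point $(E/\langle2P\rangle,P)$ of $Y_1(2)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $N\neq4$ and $F=\Q(g(x)^n)\subset\Q(x)$. If $\nn=\overline\nn$, then $K\not\subset\Q(x)$ by Proposition \ref{field}(iii). So $[\Q(x):F]=[K(x):KF]$, and this degree is described by Proposition \ref{overK}. If $\nn\neq\overline\nn$, then $\Q(x)=K(x)=KF$ by the same two propositions. So $[\Q(x):F]\leq2$, and Proposition \ref{descent} says when equality occurs.

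In the case (a), we have $\nn=\overline\nn$ exactly when $6\mid d_K$. In the case (b), $N$ has a split prime factor not dividing $f$, so $\nn\neq\overline\nn$. Hence the exceptions of the two propositions together are precisely (a) and (b). This proves (i) and (ii). Part (iii) follows from Proposition \ref{basic}(iv) and from (i) at level $2$.
\end{proof}

\begin{remark}\label{ideals}
\begin{itemize}
\item[(i)] By Proposition \ref{field}(ii), each of the last three pairs in (b) accounts for a single Galois orbit over $\Q$.
\item[(ii)] Let $\mathfrak a\neq\OO$ be a nonzero ideal, invertible or not, of any order $\OO$, and let $x=(\C/\mathfrak a,1)$. Then $R=\Z+\mathfrak a$, $\nn=\mathfrak a$, every $p\mid N$ is of the first kind, and $K(x)$ is the ray class field of $\OO$ modulo $\mathfrak a$. If $N=4$, then $x'$ has the same order $R$, so $K(x')=K(x)$ by (\ref{exact}).

For $\mathfrak a=N\OO$ we have $N\mid f$, so there is no exception over $K$. The theorem of \cite{J-K-S} is the case $\OO=\OO_K$, $d_K\leq-7$. The numerical verification used there for small $N$ and $|d_K|$ is not needed here.
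\end{itemize}
\end{remark}

\begin{example}
Let $\Lambda=[N\theta,1]$ and $z=\theta$. Then $R=\Lambda$, $\nn=N\OO_K$ and $K(x)=K_{N\OO_K}$, and every prime factor of $N$ is of the second kind. Hence for every $K$, every $N\neq4$ and every $n\neq0$, the value $g_{(1/N,0)}(N\theta)^{12Nn}$ generates the ray class field modulo $N$ over $K$. For $N=4$ it generates only the ray class field modulo $2$. So level $4$ has to be excluded from Theorem \ref{main}(i) for every $K$.
\end{example}

\section{Relative norms}

In this final section we decide Schertz's conjecture (\ref{conjecture}). Let $\ff\neq\OO_K$ be a nonzero ideal of $\OO_K$, let $x=(\C/\ff,1)$ and $g_\ff=g(x)$. The invariants attached to the other ray classes are conjugates of $g_\ff$ over $K$, so they lead to the same fields.

Let $K\subset L\subset K_\ff$ and $\Gamma=\Gal(L/K)$, and let $\Gamma_\pp\subset\Gamma$ be the decomposition group of $\pp$. Denote by $X$ the set of characters of $\Gamma$ which are nontrivial on $\Gamma_\pp$ for every $\pp\mid\ff$. Let $L_0$ be the fixed field of their common kernel, with $L_0=K$ if $X$ is empty.

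\begin{theorem}\label{criterion}
Let $\eta=\Nm_{K_\ff/L}(g_\ff)$. Then $L_0\subset K(\eta^n)$ for all $n\neq0$, with equality when $n$ is divisible by the number of roots of unity in $L$. Thus \textup{(\ref{conjecture})} holds if and only if $X$ generates the character group of $\Gamma$. In particular it holds in each of the following cases:
\begin{itemize}
\item[(i)] $\Gamma$ is cyclic and no prime factor of $\ff$ splits completely in $L$;
\item[(ii)] $\sum_{\pp\mid\ff}1/|\Gamma_\pp|<1$.
\end{itemize}
\end{theorem}
\begin{proof}
For a character $\chi$ of $\Gamma$ we have
\begin{equation}\label{normsum}
\sum_{\sigma\in\Gamma}\chi(\sigma)\log|\eta^\sigma|=\Theta(x,\chi).
\end{equation}
By Remark \ref{ideals}(ii), all $p\mid N$ are of the first kind and $S$ is the set of prime factors of $\ff$. By Propositions \ref{limit} and \ref{local}, the sum (\ref{normsum}) with $\chi\neq1$ is therefore nonzero exactly when $\chi\in X$. So $\Gal(L/L_0)$ is the group of translations which preserve the function $\sigma\mapsto|\eta^\sigma|$ on $\Gamma$. It contains the stabilizer of $\eta^n$, whence $L_0\subset K(\eta^n)$.

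The quotient of two conjugates of $g_\ff$ over $K$ is a unit (\cite{Ramachandra} or \cite[Chapter 11 \S1]{K-L}). For $\sigma\in\Gal(L/L_0)$, Kronecker's theorem then shows that $\eta^\sigma/\eta$ is a root of unity in $L$. This gives the asserted equality.

In the case (i), $X$ contains an injective character. In the case (ii), apply Lemma \ref{count} with $H=\langle\sigma\rangle$ for each $\sigma\neq1$.
\end{proof}

When $\ff$ is the conductor of $L$, the conjecture is thus true for cyclic groups $\Gamma$. It is true in general for no other group. The mechanism is familiar from the study of Stark's conjectures, where imprimitive $L$-functions may all acquire extra zeros although no removed prime splits completely (\cite{E-P}).

\begin{theorem}\label{counter}
Let $K$ be any imaginary quadratic field and $\Gamma$ any noncyclic finite abelian group. There are infinitely many extensions $L/K$ with Galois group $\Gamma$ and conductor $\ff\neq\OO_K$ for which $\Nm_{K_\ff/L}(g_\ff)$ is a root of unity. For all of them \textup{(\ref{conjecture})} is false.
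\end{theorem}
\begin{proof}
For some prime $\ell$ the group $\Gamma$ contains a copy of $(\Z/\ell\Z)^2$. Let $V_0,\ldots,V_\ell$ be the subgroups of order $\ell$ of this copy. Choose primes $\pp_0,\ldots,\pp_\ell$ of $K$, above distinct odd rational primes, with $\Nm(\pp_i)\equiv1\pmod\ell$. For each $i$ choose a ramified homomorphism from the multiplicative group of the completion at $\pp_i$ onto $V_i$. At finitely many further primes of odd norm, choose unramified homomorphisms to $\Gamma$ whose images generate $\Gamma$.

None of these primes lies above $2$. So the Grunwald-Wang theorem (\cite[Chapter X]{A-T}), applied to each cyclic factor of $\Gamma$, gives a continuous homomorphism from the idele class group onto $\Gamma$ with these local components. Let $L$ be its class field and $\ff$ the conductor of $L$. Then $\pp_i\mid\ff$ and $\Gamma_{\pp_i}=V_i$.

Every character of $\Gamma$ is trivial on some $V_i$. Hence $X=\emptyset$, and (\ref{normsum}) vanishes for all $\chi\neq1$. It vanishes for $\chi=1$ too, since $g_\ff$ is a unit by Proposition \ref{basic}(ii). So all conjugates of the unit $\eta$ have absolute value $1$, and $\eta$ is a root of unity. Varying the $\pp_i$ gives infinitely many fields $L$.
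\end{proof}

\begin{example}
The conjecture fails even for $n=1$ and for the moduli considered in \cite{J-K-S}. Let $K=\Q(\sqrt{-7})$, in which $3$, $5$ and $13$ are inert. The field $L=K(\sqrt{-15},\sqrt{-39})$ is tamely ramified over $K$ at exactly these three primes, so its conductor is $\ff=195\OO_K$. Every element of $\mathbb F_p$ is a square in $\mathbb F_{p^2}$. Hence $13$, $5$ and $3$ split in $K(\sqrt{-15})$, $K(\sqrt{-39})$ and $K(\sqrt{65})$, respectively. Thus $X=\emptyset$, and $\eta$ is a root of unity as in the last proof. It is real, because $g_\ff$ is real and both $L$ and $K_\ff$ are Galois over $\Q$. Therefore
\begin{equation*}
\Nm_{K_\ff/L}\big(g_{(0,1/195)}(\theta)^{12\cdot195}\big)=\pm1,
\end{equation*}
although $g_{(0,1/195)}(\theta)^{12\cdot195}$ generates $K_\ff$ over $K$.
\end{example}

\end{document}
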